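\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Inseparable Albanese Morphisms]
{Pluri-canonical Maps and Inseparable Albanese Morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a normal fivefold of general type and maximal Albanese
dimension in characteristic $2$ whose Frobenius stable tri-canonical
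map is not birational. In every positive characteristic, we construct
a smooth variety of general type and maximal Albanese dimension with
$V^0(\omega_X)=\{0\}$. We also prove, with no separability
hypothesis, that the Frobenius stable $m$-canonical map of a variety
of general type and maximal Albanese dimension is birational for all
$m\geqslant 5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective variety of general type over an algebraically
closed field $k$. Assume that $X$ has maximal Albanese dimension,
that is, there is a morphism $f:X\rightarrow A$ to an abelian variety
which is generically finite onto its image. If $k=\mathbb{C}$ and $X$
is smooth, then $|3K_X|$ is birational by \cite{CH02} and \cite{JLT}.
The complex theory rests on the fact that the set
$$V^0(\omega_X)=\{P\in\Pic^0(X): H^0(X,K_X+P)\neq 0\}$$
is large: by \cite[Theorem 1]{CH01}, its components, translated to
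the origin, generate $\Pic^0(X)$.

In characteristic $p>0$, sections are usually produced as traces
under the Frobenius map. This leads to the subspace
$S^0(X,mK_X)\subseteq H^0(X,mK_X)$ of Frobenius stable sections
\cite{S}. Using traces, Y. Zhang \cite{YZ} showed that $|4K_X|$ is
birational when $X$ is smooth and the Albanese map is separable, and
raised the problem of the third pluri-canonical map. Without
separability, a criterion of L. Zhang \cite[Theorem 1.2]{LZ}, which
multiplies three adjoint systems, leads to the bound $6$.

We show that the complex picture breaks down when the Albanese map is
inseparable. First, the Frobenius stable form of the tri-canonical
theorem is false.

\begin{theorem}\label{introA}
(See Theorem \ref{tri}) In characteristic $2$, there is a normal
projective fivefold $X$ of general type, finite and purely
inseparable of degree $4$ over an abelian variety, such that
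$S^0(X,3K_X)$ does not induce a birational map. In fact, a nontrivial
involution of $X$ fixes every section of $3K_X$ that is a trace under
Frobenius.
\end{theorem}

Second, the theorem of Chen and Hacon on $V^0(\omega_X)$ fails for
every $p$.

\begin{theorem}\label{introB}
(See Theorem \ref{V0}) In every characteristic $p>0$, there is a
smooth projective variety $X$ of dimension $p+1$, of general type and
of maximal Albanese dimension, with $V^0(\omega_X)=\{0\}$.
\end{theorem}

So an argument valid for all $X$ cannot use continuous families of
twisted canonical divisors. Our general bound needs only one such
divisor.

\begin{theorem}\label{introC}
(See Theorem \ref{main}) Let $X$ be a normal projective variety of
maximal Albanese dimension in characteristic $p>0$ with $K_X$ big.
Then $S^0(X,mK_X+Q)$ induces a birational map for all $m\geqslant 5$
and all $Q\in\Pic^0(A)$. In particular, so does $|5K_X|$.
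\end{theorem}

The fivefold of Theorem \ref{introA} is the quotient of an abelian
variety by a foliation. For such quotients we prove that the stable
$m$-canonical map is birational for $m\geqslant 3$ if $p$ is odd, and
for $m\geqslant 4$ if $p=2$ (Proposition \ref{sandwich}). Within this
class, therefore, the stable tri-canonical theorem holds if and only
if $p\neq 2$.

These results do not settle the problem completely. We do not decide
whether the complete system $|3K_X|$ is always birational, nor
whether $5$ can be replaced by $4$ in Theorem \ref{introC}. We also
do not construct a resolution of the fivefold in Theorem
\ref{introA}, although the conclusion passes to any smooth projective
model of it.

The construction in Theorem \ref{introA} starts from a family of
principally polarized abelian fourfolds of the kind introduced by
Moret-Bailly \cite{MB}. We find a foliation on the total space whose
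canonical class on the generic fiber is at most the theta divisor.
The traces in $3K_X$ then come from theta functions of order two,
which are even. Theorem \ref{introC} combines the Fourier-Mukai
transform with Frobenius and Fujita vanishing, as in \cite{H} and
\cite{YZ}. The obstacle is a base divisor that moves with the twist,
a phenomenon studied over $\mathbb{C}$ in \cite{BLNP} and \cite{Ti}.
We exclude it for $3K_X$ by showing that it would force a big divisor
to be fibered by tori.

\section{Frobenius Stable Sections and Foliations}

From now on $k$ has characteristic $p>0$, $F$ is the absolute
Frobenius, and $q=p^e$. Let $X$ be a normal projective variety. A
Weil divisor $L$ is \textbf{big} if $L\sim_\Q H+\Delta$ with $H$
ample and $\Delta$ effective. We say that $X$ is of \textbf{general
type} if $K_{X'}$ is big for every normal projective variety $X'$
birational to $X$. For smooth $X$ this is the usual notion. Given
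$f:X\rightarrow A$ and $P\in\Pic^0(A)$, we write $L+P$ for $L+f^*P$.

For a Weil divisor $L$, let $S_e(X,K_X+L)$ be the image on global
sections of the trace map
$$\Tr^e:F^e_*\cO_X(K_X+qL)\rightarrow\cO_X(K_X+L).$$
These spaces decrease with $e$. Their value for $e\gg 0$ is the space
$S^0(X,K_X+L)$ of \textbf{Frobenius stable sections}. Since
$\Tr^e(\eta)t=\Tr^e(\eta t^q)$, we have
\begin{equation}\label{ideal}
S_e(X,K_X+L)\cdot H^0(X,M)\subseteq S_e(X,K_X+L+M).
\end{equation}
The map $\Tr^e$ is surjective on the smooth locus. At the generic
point of a prime divisor $T$, the local formula for the Cartier
operator gives
\begin{equation}\label{local}
\Tr^e\big(F^e_*\cO_X(K_X+qL-jT)\big)=\cO_X(K_X+L-\lfloor j/q\rfloor T).
\end{equation}
If $X'\rightarrow X$ is a birational morphism of normal projective
varieties, then $S_e(X',mK_{X'})\subseteq S_e(X,mK_X)$.

A \textbf{foliation} on a normal variety $Y$ is a saturated subsheaf
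$\cF\subseteq T_Y$ closed under brackets and $p$-th powers. Put
$\cO_Y(K_\cF)=(\det\cF)^\vee$. We use the following facts from
\cite{E}; see also \cite{PW}. Taking annihilators gives a bijection
between foliations and fields $k(Y)^p\subseteq R\subseteq k(Y)$. The
quotient $X=Y/\cF$ is the normal variety with structure sheaf
$\cO_Y\cap R$, and the relative Frobenius factors as
$Y\xrightarrow{\rho}X\rightarrow Y^{(p)}$. We have
\begin{equation}\label{cbf}
\rho^*K_X\sim K_Y+(p-1)K_\cF.
\end{equation}
If $Y$ is smooth and $\cF$ is a subbundle, then $X$ is smooth.
Finally, the Frobenius of $X$ factors through $\rho$, so
\begin{equation}\label{factor}
S_1(X,K_X+L)\subseteq\Tr_\rho H^0(Y,K_Y+\rho^*L).
\end{equation}

\section{Fourier-Mukai Transform}

Let $A$ be an abelian variety of dimension $g$ with dual $\hat A$ and
Poincar\'e bundle $\cP$. A coherent sheaf $\cG$ on $A$ is
\textbf{IT$_0$} if $H^i(A,\cG\otimes P)=0$ for all $i>0$ and all
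$P\in\hat A$. In this case
$\hat\cG=p_{\hat A,*}(p_A^*\cG\otimes\cP)$ is a vector bundle with
fibers $H^0(A,\cG\otimes P)$. Sheaves of finite length are IT$_0$,
and the transform of $k(y)$ is the line bundle
$\cP_y=\cP|_{y\times\hat A}$.

For a coherent sheaf $\mathcal{E}$ on $\hat A$, put
$\Psi(\mathcal{E})=R^gp_{A,*}(p_{\hat A}^*\mathcal{E}\otimes\cP^{-1})$.
By \cite{Mu}, $\Psi(\hat\cG)\cong\cG$ functorially for IT$_0$
sheaves, and $\Psi$ interchanges translations with twists by
algebraically trivial line bundles.

For a nonzero effective divisor $B$ on $\hat A$, let $A_B$ be the
image of the homomorphism $\phi_B:\hat A\rightarrow A$. It is a
nonzero abelian subvariety that depends only on the algebraic
equivalence class of $B$. Part (1) of the next proposition is well
known; see \cite{PP} and \cite{H}.

\begin{proposition}\label{FM}
Let $\cG$ be IT$_0$ and let $\lambda:\cG\rightarrow k(y)$ be nonzero,
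with transform $\hat\lambda:\hat\cG\rightarrow\cP_y$.
\begin{enumerate}
\item The map $H^0(A,\cG\otimes P)\rightarrow k(y)$ is nonzero for
general $P$.
\item If $\hat\lambda$ vanishes along a nonzero effective divisor
$B$, then $y+A_B\subseteq\Supp\cG$.
\item Suppose that the zero locus of $\hat\lambda$ has codimension at
least $2$, and that $\lambda$ factors through a surjection
$\cG\rightarrow\mathcal{N}$ onto a sheaf of length $2$. Then
$H^0(A,\cG\otimes P)\rightarrow H^0(A,\mathcal{N}\otimes P)$ is
surjective for general $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\Psi(\hat\lambda)=\lambda$, we have $\hat\lambda\neq 0$. This
is (1).

In (2), $\hat\lambda$ factors through $\cP_y(-B)$, so $\lambda$
factors through $\mathcal{W}=\Psi(\cP_y(-B))$. Twisting $\cP_y(-B)$
by $\cP_z$ with $z\in A_B$ has the same effect as a translation.
Hence translating $\mathcal{W}$ by $z$ has the same effect as a
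twist by a line bundle. The connected group $A_B$ therefore preserves
each associated subvariety of $\mathcal{W}$. The support of the image
of $\cG$ in $\mathcal{W}$ contains $y$ and is a union of such
subvarieties. This proves (2).

For (3), suppose that the image $\mathcal{I}$ of $\hat\cG$ in the
rank two bundle $\hat{\mathcal{N}}$ has rank one. Then
$\mathcal{I}\rightarrow\cP_y$ is injective, and it is an isomorphism
outside codimension $2$. Its inverse extends to a map
$\cP_y\rightarrow\hat{\mathcal{N}}$, through which
$\hat\cG\rightarrow\hat{\mathcal{N}}$ factors. Applying $\Psi$, we
find that $\cG\rightarrow\mathcal{N}$ factors through $k(y)$. This
contradicts surjectivity.
\end{proof}

We include a proof of the following classical fact, since we need it
for supersingular abelian varieties in characteristic $2$.

\begin{corollary}\label{even}
Let $\Theta$ be a symmetric principal theta divisor on an abelian
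variety $A$ over a field of characteristic $2$. Then every rational
function in $H^0(A,\cO_A(2\Theta))$ is invariant under $-1$.
\end{corollary}

\begin{proof}
We may assume that the field is algebraically closed. Let
$d:A\times A\rightarrow A$ be the difference map and
$\cG=d_*(\cO_A(\Theta)\boxtimes\cO_A(\Theta))$. This is an IT$_0$
vector bundle with fiber $H^0(2\Theta)$ at $0$, and
$H^0(\cG\otimes P)=H^0(\Theta+P)\otimes H^0(\Theta-P)$. By
Proposition \ref{FM}(1), $H^0(2\Theta)$ is spanned by functions with
divisors of the form $t_y^*\Theta+t_{-y}^*\Theta-2\Theta$. These
divisors are symmetric. So $-1$ multiplies each such function by a
square root of $1$, which is $1$.
\end{proof}

\section{Vanishing and Non-vanishing Theorems}

In this section $X$ is normal and projective, and $f:X\rightarrow A$
is generically finite onto its image. Let $X^\circ$ be the open set
of smooth points that are isolated in their fibers. The map to the
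Stein factorization is an isomorphism on $X^\circ$. Hence, if
$\xi\subseteq X^\circ$ is a finite subscheme, then $f_*$ takes
surjections of coherent sheaves onto $\cO_\xi$ to surjections. A
prime divisor $T$ is \textbf{non-exceptional} if
$\dim f(T)=\dim T$. Such a divisor meets $X^\circ$.

Let $L\sim_\Q H+\Delta$ be a Weil divisor with $H$ ample and $\Delta$
effective. For a Weil divisor $Z$, put
$$\cG_e(\Delta,Z)=f_*F^e_*\cO_X(K_X+qL-\lceil q\Delta\rceil+Z).$$
If $Z\leqslant\lceil q\Delta\rceil$, then the trace maps this sheaf
to $f_*\cO_X(K_X+L)$, and maps $H^0(A,\cG_e(\Delta,Z)\otimes P)$ into
$S_e(X,K_X+L+P)$. The next lemma is a variant of the vanishing
results in \cite[Section 4]{YZ}.

\begin{lemma}\label{IT0}
For fixed $Z$ and all $e\gg 0$, the sheaf $\cG_e(\Delta,Z)$ is IT$_0$.
\end{lemma}

\begin{proof}
Choose $l>0$ such that $l\Delta$ is integral, $lH$ is Cartier, and
$lL\sim lH+l\Delta$. Write $q=ls+r$ with $0\leqslant r<l$. The sheaf
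that we push forward is
$$\cO_X(K_X+rL-\lceil r\Delta\rceil+Z)\otimes\cO_X(slH),$$
and there are finitely many choices for the first factor. Let
$s\gg 0$. By Serre vanishing, this sheaf has no higher direct images
under $f$. By Fujita vanishing \cite{F}, its twist by any nef line
bundle, in particular by $f^*P^{\otimes q}$, has no higher
cohomology. Since $F$ is finite and commutes with $f$, the lemma
follows from the projection formula and the Leray spectral sequence.
\end{proof}

\begin{lemma}\label{nonvan}
With $L$ and $\Delta$ as above, the following hold.
\begin{enumerate}
\item If $e\gg 0$ and $x\in X^\circ\setminus\Supp\Delta$, then $x$ is
not a base point of $S_e(X,K_X+L+P)$ for general $P$.
\item If $T$ is non-exceptional, then for general $P$ some member of
$|K_X+L+P|$ has multiplicity $\lfloor\mult_T\Delta\rfloor$ along $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Proposition \ref{FM}(1) to the surjection
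$\cG_e(\Delta,0)\rightarrow k(f(x))$ given by the trace and
evaluation at $x$. For (2), let $j=\lfloor\mult_T\Delta\rfloor$. By
(\ref{local}), for $e\gg 0$ the trace has image
$\cO_X(K_X+L-jT)$ near a general point $x\in T$. We evaluate in the
fiber of this line bundle at $x$ and argue in the same way.
\end{proof}

The next lemma belongs to the generic vanishing theory of Cartier
modules; see \cite{HP} and \cite{B}. We give a direct proof.

\begin{lemma}\label{canonical}
There is $P\in\Pic^0(A)$ with $H^0(X,K_X+P)\neq 0$.
\end{lemma}

\begin{proof}
Suppose not. Let $G=f_*\omega_X$ and
$\mathcal{C}=Rp_{\hat A,*}(p_A^*G\otimes\cP)$. The derived fibers of
$\mathcal{C}$ have no cohomology in degrees $\leqslant 0$. Hence the
cohomology sheaves of the derived dual $\mathcal{C}^\vee$ lie in
negative degrees. Choose a sufficiently ample line bundle $N$ on
$\hat A$. By Fujita vanishing,
$\mathbb{H}^0(\mathcal{C}^\vee\otimes N')=0$ for every translate $N'$
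of $N$. By Serre duality and the projection formula, this means
$$H^0(A,G\otimes W\otimes P)=0\quad\text{for all }P,
\qquad W=R^gp_{A,*}(\cP\otimes p_{\hat A}^*N^{-1}).$$

Let $\psi=\phi_N:\hat A\rightarrow A$. By
\cite[Proposition 3.11]{Mu}, $\psi^*W$ is a direct sum of copies of
an ample line bundle $M$. Also, $\psi_*\cO_{\hat A}$ is an iterated
extension of elements of $\Pic^0(A)$. Therefore
$H^0(\hat A,\psi^*G\otimes M\otimes P')=0$ for all
$P'\in\Pic^0(\hat A)$.

The scheme $X''=X\times_A\hat A$ is finite and flat over $X$, with
trivial relative dualizing sheaf. So $\psi^*G$ is the direct image of
$\omega_{X''}$. Let $X'$ be the normalization of a reduced
irreducible component of $X''$. The direct image of $\omega_{X'}$
injects into $\omega_{X''}$, and so $H^0(X',K_{X'}+M+P')=0$ for all
$P'$. Since $M$ is big on $X'$, this contradicts Lemma
\ref{nonvan}(1).
\end{proof}

\begin{proposition}\label{separate}
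Suppose that $K_X$ is big and $e\gg 0$. There is a dense open set
$U\subseteq X^\circ$ such that, for each subscheme $\xi\subseteq U$
of length $2$, the restriction of $S_e(X,3K_X+P)$ to $\xi$ is
surjective for general $P$ (depending on $\xi$).
\end{proposition}

\begin{proof}
By Lemma \ref{canonical}, there is a divisor $C\in|K_X+P_0|$ for some
$P_0$. We observe that
$$\text{every complete curve through a general point of $X$ meets $C$.}
\eqno{(*)}$$
Indeed, as $C$ is big, there is a rational function with divisor
$H+Z-lC$, where $H$ and $Z$ are effective and $H$ is ample. On an
irreducible complete curve disjoint from $C$, this function is
constant and has a zero. So the curve lies in $H\cup Z$. It follows
from $(*)$ that $C$ has a non-exceptional component.

\vspace{0.3cm}\emph{Step 1.} Let $T$ be a non-exceptional component
of $C$. We find a decomposition $2K_X\sim_\Q H_T+\Delta_T$ with $H_T$
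ample, $\Delta_T$ effective and $\mult_T\Delta_T=1$.

Start with $K_X\sim_\Q H+\Delta$ and put $\mu=\mult_T\Delta$. By
Lemma \ref{nonvan}(2), some $D\in|2K_X+P|$ has multiplicity at most
$\mu$ along $T$. We may replace $\Delta$ by
$\frac12\Delta+\frac14D$, whose multiplicity is at most
$\frac34\mu$. Repeating this, we obtain a decomposition with
multiplicity less than $\frac12$. On the other hand,
$\frac14\Delta+\frac34C$ gives a decomposition with multiplicity
greater than $\frac12$. A convex combination has multiplicity
exactly $\frac12$, and we double it.

\vspace{0.3cm}\emph{Step 2.} Take $L=2K_X$ and put
$$\cG_T=\cG_e(\Delta_T,T),\qquad \cG'_T=\cG_e(\Delta_T,0),\qquad
\cG=\bigoplus_T\cG_T,$$
where $T$ runs over the non-exceptional components of $C$. These
sheaves are IT$_0$ by Lemma \ref{IT0}. So $\cG_T/\cG'_T$ is an IT$_0$
sheaf supported on $f(T)$. For $x\in X^\circ$, let
$\lambda_x:\cG\rightarrow k(f(x))$ be the trace followed by
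evaluation at $x$. It is nonzero for general $x\in X$. By
(\ref{local}) with $j=q-1$ and $j=q$, if $x$ is a general point of
$T$, then $\lambda_x$ is nonzero on $\cG_T$ and zero on $\cG'_T$.

\vspace{0.3cm}\emph{Step 3.} We show that, for general $x\in X$, the
zero locus of $\hat\lambda_x$ has codimension at least $2$.

The maps $\hat\lambda_x$ are the restrictions of one map of vector
bundles on $X^\circ\times\hat A$, namely
$$p_2^*\hat\cG\rightarrow p_1^*\cO_X(3K_X)\otimes(f\times 1)^*\cP.$$
Suppose that its zero locus contains a prime divisor $\mathcal{B}$
dominating $X^\circ$. Whenever $\lambda_x\neq 0$, the fiber $B_x$ of
$\mathcal{B}$ is an effective divisor on $\hat A$ along which
$\hat\lambda_x$ vanishes. Since $\mathcal{B}$ is Cartier, these
divisors are algebraically equivalent and nonzero. Thus $A'=A_{B_x}$
does not depend on $x$.

By Proposition \ref{FM}(2), applied to $\cG$ at a general point of
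$X$, the variety $f(X)$ is invariant under $A'$. By the same result,
applied to $\cG_T/\cG'_T$ at a general point of $T$, each $f(T)$ is
invariant under $A'$. The remaining components of $C$ have images of
codimension at least $2$ in $f(X)$. Hence a general coset of $A'$ in
$f(X)$ meets $f(C)$ in codimension at least $2$, or not at all.
Through a general point of this coset there is a complete curve
disjoint from $f(C)$. Its preimage contradicts $(*)$.

\vspace{0.3cm}\emph{Step 4.} Let $U\subseteq X^\circ$ be a dense open
set that avoids all the $\Delta_T$ and on which Step 3 holds. If
$\xi\subseteq U$ has length $2$, then $\cG\rightarrow f_*\cO_\xi$ is
surjective. We conclude by Proposition \ref{FM}(3).
\end{proof}

\section{Main Results}

We prove the positive results first, and then give the two
constructions.

\begin{theorem}\label{main}
Let $X$ be a normal projective variety with $K_X$ big, and let
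$f:X\rightarrow A$ be generically finite onto its image. Then
$S^0(X,mK_X+Q)$ induces a birational map for all $m\geqslant 5$ and
all $Q\in\Pic^0(A)$.
\end{theorem}

\begin{proof}
Fix $e\gg 0$ with $S^0(X,mK_X+Q)=S_e(X,mK_X+Q)$. By (\ref{ideal}),
this space contains
$$S_e(X,3K_X+P)\cdot H^0(X,(m-3)K_X+Q-P)$$
for every $P$. Let $\xi$ be a subscheme of length $2$ in a
sufficiently small dense open set, and let $P$ be general. The first
factor restricts onto $\xi$ by Proposition \ref{separate}. By Lemma
\ref{nonvan}(1) with $L=(m-4)K_X$, the second factor has a section
that vanishes at no point of $\xi$. Hence $S^0(X,mK_X+Q)$ separates
points and tangent vectors on a dense open set.
\end{proof}

\begin{proposition}\label{sandwich}
Let $X=Y/\cF$ be the quotient of an abelian variety $Y$ by a
foliation, let $f:X\rightarrow A=Y^{(p)}$ be the natural map, and
suppose that $K_X$ is big. If $(m-1)(p-1)>p$, then $S^0(X,mK_X+Q)$
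induces a birational map for all $Q\in\Pic^0(A)$.
\end{proposition}

\begin{proof}
By (\ref{cbf}), $K_\cF$ is ample. Since $\Omega_Y\rightarrow\cF^\vee$
is surjective in codimension one, $|K_\cF|$ has no fixed component.
Let $M$ be the Frobenius twist of $K_\cF$ on $A$. Then
$\rho^*f^*M\sim pK_\cF$, so $L=(m-1)K_X-f^*M$ is big. For $e\gg 0$
and every $P$, the space $S^0(X,mK_X+Q)$ contains
$$f^*H^0(A,M+P)\cdot S_e(X,K_X+L+Q-P).$$
Let $\xi$ have length $2$ and lie in a sufficiently small dense open
set.

Suppose that $f$ embeds $\xi$. A given point of $A$ is a base point
of $|M+P|$ only for $P$ in a set of codimension at least $2$. So, for
general $P$, the first factor restricts onto $\xi$ by Proposition
\ref{FM}(3). We conclude by Lemma \ref{nonvan}(1).

Otherwise $f$ maps $\xi$ to a reduced point $y$. Any nonzero linear
form on the sections over $\xi$ then gives a nonzero map
$\cG_e(\Delta,0)\rightarrow k(y)$. By Proposition \ref{FM}(1), the
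form is nonzero on the second factor for general $P$. It stays
nonzero after multiplication by a section of $M+P$ not vanishing at
$y$. So the restriction to $\xi$ is again surjective.
\end{proof}

The next theorem shows that Proposition \ref{sandwich} fails for
$p=2$ and $m=3$.

\begin{theorem}\label{tri}
Let $p=2$ and let $E$ be the elliptic curve $y^2+y=x^3$. There is a
foliation $\cF$ of rank $3$ on $Y=E^5$ such that $X=Y/\cF$ is of
general type, and such that a nontrivial involution of $X$ fixes
every element of $S_1(X,3K_X)$. In particular, $S^0(X,3K_X)$ does not
induce a birational map.
\end{theorem}

\begin{proof}
The form $dx$ is translation invariant on $E$, and $-1$ fixes $x$.
All invariant vector fields on powers of $E$ commute, have square
zero, and are fixed by $-1$. The Frobenius endomorphism $\varphi$ of
$E$ over $\mathbb{F}_2$ satisfies $\varphi^2=-2$, and its dual is
$-\varphi$.

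\vspace{0.3cm}\emph{Step 1.} We construct a rational function on
$S=E\times E$.

Let $L$ be the symmetric line bundle obtained by pulling back
$\cO_E(0)\boxtimes\cO_E(0)$ under the degree two isogeny
$(e_1,e_2)\mapsto(e_1,e_1+\varphi e_2)$. Then $h^0(L)=2$ and
$$\phi_L=\begin{pmatrix}2&\varphi\\-\varphi&2\end{pmatrix}
=\varphi\begin{pmatrix}-\varphi&1\\-1&-\varphi\end{pmatrix}.$$
The differential of $\phi_L$ is zero. Hence every invariant vector
field $a$ lifts to a first order operator $\nabla_a$ on $L$, unique
up to adding a constant. The square of a lift is a constant, and
$(\nabla_a+c)^2=\nabla_a^2+c^2$. So exactly one lift has square
zero, and we choose that one.

Let $a,b$ be a basis of the invariant vector fields. The bracket
$[\nabla_a,\nabla_b]$ is a constant. If it were zero, then $L$ would
descend along the Frobenius of $S$, which has degree $4$. This is
impossible as $\chi(L)=2$. After rescaling $b$, we may assume that
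$[\nabla_a,\nabla_b]=1$.

Choose $0\neq u\in H^0(L)$ with $\nabla_au=0$, and put
$v=\nabla_bu$. Then
$$\nabla_au=0,\qquad\nabla_bu=v,\qquad\nabla_av=u,\qquad\nabla_bv=0.$$
Thus $u,v$ is a basis of $H^0(L)$, and $w=v/u$ satisfies
\begin{equation}\label{w}
a(w)=1,\qquad b(w)=w^2.
\end{equation}
By uniqueness of the lifts, $-1$ commutes with $\nabla_a$ and
$\nabla_b$. These operators generate $\operatorname{End}H^0(L)$. So
$-1$ acts on $H^0(L)$ by a scalar and fixes $w$.

The moving part of $|L|$ is ample. Otherwise $w$ would be constant on
the translates of an elliptic curve, and so would be killed by a
nonzero invariant vector field. This is excluded by (\ref{w}).

Let $\alpha,\beta$ be the invariant forms dual to $a,b$. We can write
$\beta=dz$, where $z$ is a linear combination of the two
$x$-coordinates on $S$.

\vspace{0.3cm}\emph{Step 2.} We define the foliation.

Write $Y=S\times S\times E$, and use the subscripts $1,2$ for objects
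on the two copies of $S$. Let $t$ be the $x$-coordinate of the last
factor, and let $\partial$ be the vector field on it with
$\partial t=1$. Put $\theta=1+tw_1w_2$ and
$$\delta_1=a_1+tb_2,\qquad\delta_2=a_2+tb_1,\qquad
D=\theta\partial+w_1b_2+w_2b_1.$$
These three rational vector fields are independent. By (\ref{w}),
$$\delta_1\theta=tw_2\theta,\qquad\delta_2\theta=tw_1\theta,\qquad
D\theta=w_1w_2\theta,$$
$$\delta_1(tw_2)=t^2w_2^2,\qquad\delta_2(tw_2)=t,\qquad D(tw_2)=w_2.$$
It follows that $\delta_1,\delta_2,D$ send $tw_2/\theta$ to
$0,t,w_2$, respectively. They have the same values on $z_1$. By
symmetry, all three annihilate both of the functions
$$g_1=z_1+\frac{tw_2}{\theta},\qquad g_2=z_2+\frac{tw_1}{\theta}.$$
The forms $dg_1,dg_2$ are independent, because
$$\det\big(b_j(g_i)\big)=\theta^{-4}
\det\begin{pmatrix}1&tw_2^2\\tw_1^2&1\end{pmatrix}=\theta^{-2}.$$
Hence $\delta_1,\delta_2,D$ span the foliation $\cF$ corresponding to
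the field
$$R=k(Y)^2(g_1,g_2).$$

Let $\rho:Y\rightarrow X=Y/\cF$ be the quotient. The map
$X\rightarrow Y^{(2)}$ is finite and purely inseparable of degree
$4$. The involution $\iota=(-1,-1,\mathrm{id})$ of $Y$ fixes
$\delta_1,\delta_2,D$, so it acts on $X$. This action is nontrivial
since $R\supseteq k(Y)^2$.

\vspace{0.3cm}\emph{Step 3.} We show that $X$ is of general type.

Every normal projective model of $X$ is dominated by one of the form
$X'=Y'/\cF'$, where $Y'\rightarrow Y$ is a normal projective model
and $\cF'$ is the induced foliation. Bigness is preserved by
birational push-forward. So by (\ref{cbf}), it is enough to show that
$K_{Y'}+K_{\cF'}$ is big when $Y'$ is a sufficiently high model.

The regular $3$-forms
$$\alpha_1\wedge\alpha_2\wedge dt,\quad\beta_2\wedge\alpha_2\wedge dt,
\quad\alpha_1\wedge\alpha_2\wedge\beta_2,
\quad\alpha_1\wedge\alpha_2\wedge\beta_1$$
pull back to $Y'$ and restrict to sections of $K_{\cF'}$. Their
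values on $\delta_1\wedge\delta_2\wedge D$ are
$\theta,t\theta,w_1,w_2$. The rational map
$$(\mathbb{P}^1)^3\dashrightarrow\mathbb{P}^3,\qquad
(w_1,w_2,t)\mapsto(\theta:t\theta:w_1:w_2)$$
is generically finite. Hence, on a high model, $lK_{\cF'}-N$ is
linearly equivalent to an effective divisor for $l\gg 0$, where $N$
is the pull-back of $\cO(1,1,1)$ under $(w_1,w_2,t)$.

Let $\tilde S\rightarrow S$ be a sequence of point blow-ups resolving
$w$. We may assume that $Y'$ dominates the smooth variety
$\tilde Y=\tilde S\times\tilde S\times E$. The effective divisor
$K_{\tilde Y}$ contains every exceptional divisor of
$\tilde Y\rightarrow Y$, and the moving part of $|L|$ is ample. So
for $l\gg 0$, the divisor $N+lK_{\tilde Y}$ is the sum of an
effective divisor and the pull-back of an ample divisor on $Y$. Since
$K_{Y'/\tilde Y}$ is effective, $K_{Y'}+K_{\cF'}$ is big.

\vspace{0.3cm}\emph{Step 4.} We find a principal polarization.

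Let $A_0=(S\times S)_{k(E)}$ be the generic fiber of the last
projection of $Y$. On $A_0$ the vector fields $\delta_1,\delta_2$ are
translation invariant. They span the Lie algebra of a subgroup scheme
of height one and order $4$. Let $\pi:A_0\rightarrow A_1$ be the
quotient isogeny. Then
$$R\subseteq k(A_1)\subseteq k(A_0)=k(Y),$$
and $\iota$ acts as $-1$ on $A_0$ and on $A_1$.

Consider the operators $\nabla_{a_1}+t\nabla_{b_2}$ and
$\nabla_{a_2}+t\nabla_{b_1}$ on $L\boxtimes L$. Both have square
zero, their bracket is $t+t=0$, and both annihilate the section
$$s=u_1u_2+tv_1v_2.$$
Therefore $L\boxtimes L$ and $s$ descend to $A_1$, that is,
$\dv s=\pi^*\Theta$ for an ample effective divisor $\Theta$. We have
$\chi(\Theta)=\chi(L\boxtimes L)/4=1$. Since $\dv s$ is invariant
under $\iota$, the divisor $\Theta$ is a symmetric principal theta
divisor.

\vspace{0.3cm}\emph{Step 5.} We compare $K_X$ with $\Theta$.

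We have $u_1u_2D=s\partial+v_1u_2b_2+u_1v_2b_1$. Thus
$u_1u_2\,\delta_1\wedge\delta_2\wedge D$ is a regular section of
$\bigwedge^3T_Y\otimes(L\boxtimes L)$ over $A_0$. Let $Z\geqslant 0$
be the divisorial part of its zero scheme. This divisor is
$\iota$-invariant, and $K_\cF+Z\sim\pi^*\Theta$ on $A_0$.

Choose a nonzero $\iota$-invariant rational $5$-form $\kappa$ on $X$;
one can take $\kappa_0+\iota^*\kappa_0$ for a suitable $\kappa_0$. By
(\ref{cbf}), there is $\gamma\in k(Y)$ such that
\begin{equation}\label{compare}
\rho^*\dv\kappa+Z=\pi^*\Theta+\dv\gamma\quad\text{on }A_0.
\end{equation}
The divisor of $\gamma$ on $A_0$ is invariant. So
$\iota^*\gamma=c\gamma$ with $c\in k(E)$ and $c^2=1$. Hence $\gamma$
is invariant.

\vspace{0.3cm}\emph{Step 6.} We show that $\iota$ fixes
$S_1(X,3K_X)$ pointwise.

Let $\omega$ be a nonzero translation invariant $5$-form on $Y$. By
(\ref{factor}), every element of $S_1(X,3K_X)$ has the form
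$$\sigma=\Tr_\rho(h\omega)\,\kappa^2,\qquad
\dv h+2\rho^*\dv\kappa\geqslant 0.$$
Since $\gamma^2\in R$, we have
$\sigma=\gamma^{-2}\Tr_\rho(h\gamma^2\omega)\,\kappa^2$. By
(\ref{compare}), the function $h\gamma^2$ lies in
$H^0(A_0,\cO(2\pi^*\Theta))$.

The canonical sheaf of $A_1$ over $k$ is generated by a form
$\omega_1$, the product of $dt$ and a translation invariant relative
$4$-form. The form $\omega_1$ is fixed by $\iota$. We have
$$\Tr_\pi(h\gamma^2\omega)\in H^0(A_1,\cO(2\Theta))\cdot\omega_1,$$
so this trace is fixed by $\iota$ by Corollary \ref{even}. Now
$\Tr_\rho$ is the composition of $\Tr_\pi$ with the trace from
$k(A_1)$ to $R$, and the latter commutes with $\iota$. As $\gamma$
and $\kappa$ are invariant, so is $\sigma$.

The map induced by $S_1(X,3K_X)$, or by any subspace of it, therefore
factors through $X/\iota$.
\end{proof}

\begin{remark}
Rational maps from smooth varieties to abelian varieties are
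morphisms, and $X$ is the normalization of $Y^{(2)}$ in $R$. So any
smooth projective model $X'$ of $X$ maps to $X$. Such an $X'$ is of
general type and maximal Albanese dimension, and
$S^0(X',3K_{X'})\subseteq S^0(X,3K_X)$ does not induce a birational
map.
\end{remark}

\begin{theorem}\label{V0}
For every $p$, there is a smooth projective variety $X$ of dimension
$n=p+1$, of general type and of maximal Albanese dimension, with
$V^0(\omega_X)=\{0\}$.
\end{theorem}

\begin{proof}
Let $A$ be a product of $n$ supersingular elliptic curves, and let
$\partial_1,\dots,\partial_n$ be a basis of invariant vector fields.
They commute and satisfy $\partial_i^p=0$. Let $L$ be the $p$-th
power of a sufficiently ample line bundle. Its canonical connection
gives commuting lifts $\nabla_i$ of the $\partial_i$ with
$\nabla_i^p=0$.

\vspace{0.3cm}\emph{Step 1.} For a general $s\in H^0(A,L)$, put
$$s_0=\prod_j\nabla_j^{p-1}s,\qquad
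s_i=\nabla_i^{p-2}\prod_{j\neq i}\nabla_j^{p-1}s
\quad(1\leqslant i\leqslant n).$$
Then $\nabla_js_0=0$, $\nabla_is_i=s_0$, and $\nabla_js_i=0$ for
$j\neq i$. At each point $x$, the map
$H^0(L)\rightarrow L/\mathfrak{m}_x^{[p]}L$ is surjective. So the
vanishing of $s_0,\dots,s_n$ at $x$ imposes $n+1$ independent
conditions on $s$. As $s$ is general, these sections have no common
zero.

The functions $u_i=s_i/s_0$ satisfy $\partial_iu_i=1$ and
$\partial_ju_i=0$ for $j\neq i$. Hence the scheme
$\Sigma=\{s_1=\dots=s_n=0\}$ is finite and reduced, and
$u_1,\dots,u_n$ are local coordinates at each of its points. The
vector field $D=\sum u_i\partial_i$ satisfies $D^p=D$. It defines a
foliation $L^{-1}\subseteq T_A$, which is a subbundle outside
$\Sigma$.

\vspace{0.3cm}\emph{Step 2.} Let $Y\rightarrow A$ be the blow-up of
$\Sigma$, with exceptional divisor $G$, and let $\cF$ be the induced
foliation. In the coordinates $u_1,u_2/u_1,\dots,u_n/u_1$ on a chart
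of the blow-up, $\cF$ is generated by $\partial/\partial u_1$. So
$\cF$ is a subbundle, $K_\cF=L-G$, and $X=Y/\cF$ is smooth. The
quotient map $\rho$ has ramification index $p$ along $G$. By
(\ref{cbf}),
$$\rho^*K_X\sim pG+(p-1)(L-G)=(p-1)L+G.$$
Thus $X$ is of general type. It has maximal Albanese dimension
because $X\rightarrow A^{(p)}$ is generically finite.

\vspace{0.3cm}\emph{Step 3.} Suppose that $P\in\Pic^0(X)$ and
$C\in|K_X+P|$. Put $P'=\rho^*P\in\Pic^0(Y)=\Pic^0(A)$. We show that
$P'=0$.

Since $G$ is exceptional, the divisor $\rho^*C\in|(p-1)L+G+P'|$
contains $G$. Its multiplicities along $G$ are divisible by $p$, so
it contains $pG$. Therefore
\begin{equation}\label{section}
H^0\big(Y,(p-1)(L-G)+P'\big)\neq 0.
\end{equation}
The class $L-G$ is the pull-back of $\cO(1)$ under
$(s_1:\dots:s_n):Y\rightarrow\mathbb{P}^{n-1}$. Each fiber $\Gamma$
of this map is a complete intersection of $n-1$ members of $|L|$ in
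$A$. If $P'\neq 0$, then $H^j(A,L^{-j}\otimes P')=0$ for
$0\leqslant j\leqslant n-1$, and the Koszul complex gives
$H^0(\Gamma,P')=0$. This contradicts (\ref{section}).

\vspace{0.3cm}\emph{Step 4.} The Frobenius of $X$ factors through
$\rho$, so the kernel of $\rho^*$ on $\Pic^0(X)$ is killed by $p$. In
particular, the abelian variety $\Pic^0(X)_{\mathrm{red}}$ has a
finite homomorphism to $\hat A$. It is thus supersingular and has no
point of order $p$. Hence $P'=0$ implies $P=0$, and
$V^0(\omega_X)\subseteq\{0\}$. Equality follows from Lemma
\ref{canonical}.
\end{proof}

\begin{remark}
The variety in Theorem \ref{V0} has the same \'etale fundamental
group as $A^{(p)}$. So every connected finite \'etale cover
$X'\rightarrow X$ is given by a finite subgroup of $\Pic^0(X)$ of
order prime to $p$. It follows that $p_g(X')=p_g(X)$, although the
canonical volumes of these covers are unbounded.
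\end{remark}

\end{document}
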